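# The lattice of semigroup varieties has continuum many automorphisms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathbb{SEM}$ be the lattice of semigroup varieties. Reversal of multiplication gives an automorphism $\mathbf V\mapsto\mathbf V^\partial$. Ježek and McKenzie [6] conjectured in 1993 that every finitely based variety $\mathbf V$ is *definable up to duality*, meaning that $\{\mathbf V,\mathbf V^\partial\}$ is first-order definable in $\mathbb{SEM}$.

They proved this for finitely generated varieties and for finitely based locally finite varieties. Vernikov [9] gave explicit formulas for many particular varieties. Ježek [5] had shown that the lattice of all varieties of a given type has only the obvious automorphisms, apart from special unary types. Kisielewicz [8] and Grech [2] found unexpected automorphisms of the lattice of *commutative* semigroup varieties. To my knowledge, the conjecture has remained open, and duality was the only known nontrivial automorphism of $\mathbb{SEM}$.

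**Theorem.**

1. *The group $\operatorname{Aut}(\mathbb{SEM})$ has cardinality $2^{\aleph_0}$. It contains a copy of $(\mathbb Z/2)^{\mathbb N}$ that fixes every locally finite variety.*
2. *Some variety $\mathbf V$ defined by one identity is sent by an automorphism to a variety other than $\mathbf V$ and $\mathbf V^\partial$. Hence the Ježek–McKenzie conjecture is false.*

The method resembles that of Gusev and Lee [3, Lemma 4.1]. One designs an identity so rigid that all its applications to a chosen set of words can be listed, and then obtains lattice information from the action of theories on that set. I also use power-free words, as in [4], and the idea of one pattern that detects any of a list of errors, from the theory of pattern languages [1, 7]. The proof is self-contained.

## 2. A criterion

A *theory* is a fully invariant congruence $\sim$ on the free semigroup of countable rank. Substitutions are non-erasing. A letter is *simple* in a word if it occurs exactly once.

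An *operator* is a map $\nu(v)=C\theta(v)C'$, where $\theta$ is a substitution and $C,C'$ may be empty. It is *proper on $v$* unless it merely renames the letters of $v$ injectively. A *splitting* is a substitution $x\mapsto xx'$ with $x'$ new. An *identification* sends one letter to another.

Let $u$ be a word whose set of letters is $A$, and let $\pi$ transpose two of these letters. Let $\mathcal D=\pi\mathcal D$ be a set of words that are longer than $u$ and have no simple letters. A theory is *attached* if $u\sim d$ for some $d\in\mathcal D$. It is *active* if, in addition, $u\not\sim\pi u$. We shall arrange the following.

- **(A)** For some $w\in\mathcal D$, the theory generated by $u\approx w$ is active.
- **(B)** In an attached theory, $\nu(u)\sim\nu(\pi u)$ whenever $\nu$ is proper on $u$.
- **(C)** In an active theory, the class of $u$ is contained in $\mathcal D\cup\{u\}$.
- **(D)** In an active theory, if $v\sim v'$ and $\nu(v)=u$ with $\nu$ proper on $v$, then $\nu(v')=u$.

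Call the renamings of $u$ *copies*. Let $\iota$ interchange $\theta(u)$ and $\theta(\pi u)$ for every renaming $\theta$, and fix all other words.

**Proposition 1.** *Assume (B)–(D). Put $\varphi(\Theta)=\iota(\Theta)$ if $\Theta$ is active, and $\varphi(\Theta)=\Theta$ otherwise. Then $\varphi$ is an automorphism of the lattice of theories.*

*Proof.* Let $\Theta$ be active. To see that $\iota(\Theta)$ is a theory, we show that $v\sim v'$ implies $\iota\nu\iota(v)\sim\iota\nu\iota(v')$.

By (B), we have $\iota\nu\iota(v)\sim\nu(v)$ unless $\nu$ is proper on $v$ and $\nu(v)$ is a copy. The same holds for $v'$. In the exceptional case, (D) gives $\nu(v)=\nu(v')$, and (C) shows that neither $v$ nor $v'$ is a copy. The two words in question are then equal.

The theory $\iota(\Theta)$ is again active, so $\varphi^2$ is the identity. It remains to check that $\varphi$ preserves an inclusion $\Theta_1\subseteq\Theta_2$ in which exactly one theory is active. If that theory is $\Theta_1$, then $\Theta_2$ contains $u\approx\pi u$. If it is $\Theta_2$, then the $\Theta_1$-class of $u$ is a singleton by (C). In both cases the inactive theory is $\iota$-invariant, so the inclusion is preserved. ∎

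## 3. The construction

The word $u$ will contain a test, and the words of $\mathcal D$ will contain records. A record fails the test, but passes it after a proper substitution. It can then be rewritten by $\pi$, which gives (B). A separate part of $u$ detects deviations from the intended format, which gives (C).

### 3.1. Conventions

The alphabet $A$ consists of a set $\Gamma$ of *constants* and a set of *mobile* letters. These names describe their roles only: all letters are variables of the identity. The constants include $\circ,\star,a,b,\triangleleft,\triangleright$.

A *marker* is a word $c\circ c$, where $c$ is a constant private to that marker. For each index $i$ used below, take markers $\#_i,\bar\#_i$, and put
$$[Z]_i=\#_iZ\bar\#_i .$$

There are four *long words* $\Delta,G,F,\bar F$ over $\Gamma$. The word $F$ lists each constant once, with $a\circ b$ as a factor, and $\bar F$ is its reverse. The other two are defined in §3.5, where further constants are added. **Bounded** means bounded by an absolute constant, independent of the long words and of these further constants.

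For a mobile letter $r$, define the *spacers*
$$R_0=r,\qquad R_{j+1}=R_j\,a\,R_j\,b\,R_j .$$
They are cube-free. Indeed, their letters other than $r$ form a sequence with $x_i=a$, $b$ or $x_{i/3}$ according as $i\equiv1$, $2$ or $0 \pmod 3$. A cube in a spacer gives a cube in this sequence. Its period $m$ is divisible by $3$, since otherwise $i,i+m,i+2m$ cover all residues. We then get a cube of period $m/3$, and descent gives a contradiction. This sequence also supplies arbitrarily many cube-free words of equal length over $\{a,b\}$.

### 3.2. The test

A *query* is a list of words of total length at most $250$, each assigned to *zone* $1$ or $2$. Take one query of each kind up to renaming, on disjoint sets of mobile letters.

For each word $C=\xi_1\cdots\xi_m$ of each query, take new mobile letters $f_j,f'_j$ for $0<j<m$, and let $f_0,f'_m$ be empty. The *cells derived from $C$* are
$$C,\qquad f_jf'_j\ \ (0<j<m),\qquad f_{j-1}\xi_jf'_j\ \ (1\le j\le m).$$
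They belong to the zone of $C$. Any substitution on $C$ extends to one that gives all these cells the same value.

Let $C_1,\dots,C_m$ be all the cells of zone $\varepsilon$. Put
$$P_\varepsilon=o_\varepsilon\,\delta_0C_1\delta_1\cdots C_m\delta_m\,o'_\varepsilon,\qquad \delta_i=e_i\kappa e_i\ell e_i,$$
with new constants $e_i$, different in the two zones. With new constants $d_i$, put $E_i=d_i\ell d_i$ and
$$\Phi_1=[\ell]_\alpha[\ell]_\beta[z]_\gamma\,E_1P_1E_2P_1E_3\,q\,E_4\,q\,E_5,\qquad \Phi_2=E_6P_2E_7P_2E_8 .$$
Obtain $\Phi_1^*$ from $\Phi_1$ by interchanging $P_1$ and $q$. Set
$$B_\varepsilon=h_\varepsilon\Phi_\varepsilon h'_\varepsilon,\qquad B_1^*=h_1\Phi_1^*h'_1 .$$
Here and below, letters not declared to be constants are mobile.

Form words $V_1,V_2$ from the following lists by placing a *separator* $dpd$ at both ends and between consecutive items. Each separator has its own new constant $d$.
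$$V_1:\quad p_1,\ B_1^*,\ p_2,\ B_1^*,\ p_3,\ [t]_T,\ p_4,\ [t]_T,\ r,\ g,\ z,\ g';$$
$$V_2:\quad p_5,\ B_2,\ p_6,\ B_2,\ [s]_S,\ p_7,\ [s]_S,\ p_8 .$$
The only other mobile letters are $y_1,y_2$, and $\pi$ transposes them.

A *segment* is a maximal constant-free factor of $V_1$ or $V_2$. The choice of cells gives:

> $(*)$ Each mobile letter other than $y_1,y_2$ is the only common letter of two segments, possibly equal, and occurs just once in one of them.

Each constant other than $\circ$ occurs at most $12$ times in $V_\varepsilon$.

### 3.3. The records

A *setting* is a query with a value assigned to each of its words. The permitted values are $V_\varepsilon$ in zone $\varepsilon$, a constant other than $\circ$, the words $[F]_F$ and $[\bar F]_{\bar F}$, and a symbol $y$ in zone $1$. The setting *passes under* $\nu$ if one substitution sends each of its words to the $\nu$-image of its value.

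Call splittings and identifications on $A$ *elementary*, except the identification of $y_1$ with $y_2$.

**Lemma 2.** *There is a bounded list of settings such that none passes under the identity map for $y\in\{y_1,y_2\}$, while under each elementary substitution some setting passes for one of these two choices of $y$.*

*Proof.* Let $x$ lie in a segment $I$ of $V_\varepsilon$. Suppose that $I$ follows the $i$th occurrence of a constant $c$ and precedes the $j$th last occurrence of a constant $c'$. In $V_\varepsilon$, replace the first $i$ occurrences of $c$ by $\mu$, the last $j$ occurrences of $c'$ by $\mu'$, and one $x$ in $I$ by $\zeta$. Replace each remaining maximal factor by a new letter.

Give this word the value $V_\varepsilon$, and add the words $\mu,\mu'$ with values $c,c'$. This *probe* has total length at most $53$ and forces the value of $\zeta$ to lie in $I$. By $(*)$, we obtain two probes for $x$.

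For $y$, use the probe $\zeta$ with value $y$. For all the constants together, use two probes of the form $\xi_1\xi_2\xi_3\zeta\xi_4\xi_5\xi_6$, with values $[F]_F$ and $[\bar F]_{\bar F}$. Different probes share only $\zeta$.

To detect a splitting, combine the probes of the letter and replace $\zeta$ by $\zeta\zeta'$. To detect an identification involving a mobile letter, combine the probes of the two letters. To detect an identification of constants, use the $F$-probe with $\zeta$ replaced by $\zeta\zeta$ or by $\zeta\zeta'\zeta$. These settings pass when required. They fail under the identity by $(*)$ and because $F$ has no repeated letter. ∎

Label these settings by new constants. For each setting, modify the word $\delta_0C_1\cdots C_m\delta_m$ of zone $\varepsilon$ as follows. Replace $\ell$ by $p$ and $\kappa$ by the label. Replace each cell derived from $C$ by the value of $C$ if $C$ belongs to the setting, and by $\star^{|C|}$ otherwise. Multiply the results and put $\star$ at both ends. This gives words $H_1(y)$ and $H_2$.

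Obtain the *literal records* $Q_1,Q_2$ from $\Phi_1,\Phi_2$ by the replacements
$$P_1\to H_1(y_1),\quad q\to H_1(y_2),\quad P_2\to H_2,$$
and, outside these factors, $\ell\to p$ and $z\to\star$.

**Lemma 3.** (a) *No substitution that fixes the constants and sends $\ell$ to $p$ sends $(P_1,P_2)$ to $(H_1(y_i),H_2)$.*

(b) *For each elementary $\nu$, there are $i$ and a substitution that agrees with $\nu$ on constants and sends $(\ell,P_1,P_2)$ to $(\nu p,\nu H_1(y_i),\nu H_2)$.*

*Proof.* (a) The factor $e_jpe_j$ occurs only at the ends of the modified words $\delta_j$. So the value of $\kappa$ ends in a label. If it were longer than one letter, its penultimate letter would equal every $e_j$. Thus all cells are matched within one setting, contrary to Lemma 2.

(b) Use a setting that passes, and send the letters of the other queries to $\nu(\star)$. ∎

### 3.4. The identity and its standard words

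Put
$$u=s\,\#_0r\,\#_1y_1\,\#_2y_2\,\#_3p\,\#_4p_1\cdots\#_{11}p_8\,\#_{12}\,g[z]_\omega g'\,\#_{13}B_1\#_{14}B_2\#_{15}G\#_{16}\,t .$$
The markers $\#_0,\dots,\#_{16}$ are the *anchors*.

Take two auxiliary symbols $\vdash,\dashv$. For words $X,Y_1,Y_2$, let $\tau=\tau(X,Y_1,Y_2)$ fix the constants and act by
$$
\begin{aligned}
r&\mapsto XaXbX, & g'&\mapsto[X]_{g'}[\star]_\omega[X]_{g'^+},\\
h_\varepsilon&\mapsto[X]_{h_\varepsilon}Y_\varepsilon[X]_{h_\varepsilon^+}, &
h'_\varepsilon&\mapsto[X]_{h'_\varepsilon}\Psi_\varepsilon[X]_{h_\varepsilon'^+},\\
x&\mapsto[X]_xX\quad(x=s,\vdash), & x&\mapsto X[X]_x\quad(x=t,\dashv),
\end{aligned}
$$
and by $x\mapsto[X]_x$ on the other mobile letters. The *blank* $\Psi_\varepsilon$ is obtained from $\Phi_\varepsilon$ by replacing $q$ by $P_1$, then $\ell$ by $[X]_o$, and every other mobile letter by $\star$.

When $X=R_{j-1}$, we write $\tau_j$ and call the displayed words $[X]_i$ *tokens of level $j$*. The word $\tau(g[z]_\omega g')$ has a second parse, namely
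$$g\mapsto[X]_g[[X]_z]_\omega[X]_{g'},\qquad z\mapsto\star,\qquad g'\mapsto[X]_{g'^+}.\tag{†}$$

Let $\Lambda_0$ consist of two copies of each long word, each copy in brackets with its own index. Put $\Lambda=[\Delta]_\lambda\Lambda_0$ and $\Lambda'=[\Delta]_\rho$. A *frame* is a word
$$\Lambda\,\tau(\vdash u\dashv)\,\Lambda'\quad\text{or}\quad\Lambda\,\tau(\vdash\pi(u)\dashv)\,\Lambda'$$
in which $X$ is a spacer. Define
$$w=s\,\Lambda\,\tau(\vdash u\dashv)\,\Lambda'\,t,\qquad\text{where }\tau=\tau(r,Q_1,Q_2).$$

Put $A_0=\Gamma\cup\{r,s,t\}$. The set $\mathcal D$ consists of the words $L\cdot\text{frame}\cdot L'$ such that:

- each anchor occurs once, and $L,L'\in A_0^*$;
- $Y_1$ is a product of letters of $A_0$ and one or more factors $Q_1$ or $\pi Q_1$;
- $Y_2$ is a product of letters of $A_0$ and one or more factors $Q_2$.

This set contains $w$ and has the properties required at the start of §2.

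We next define *standard words of level $n\ge1$*. Their margins are given by
$$L_0=s,\quad L_j=L_{j-1}\Lambda\tau_j(\vdash s),\qquad L'_0=t,\quad L'_j=\tau_j(t\dashv)\Lambda'L'_{j-1}.$$
For each $0<j<n$, choose a type, I or II, and two *quotes*: a nonempty suffix $S_j$ of $L_j$ and a nonempty prefix $T_j$ of $L'_j$.

The records of level $0$ are $Q_1,Q_2$. A record of level $j$ and zone $\varepsilon$ is obtained by applying $\tau_j$ to $Q_\varepsilon$ or $\pi Q_\varepsilon$, with these provisions:

- The letters $s,t$ are sent to $S_j,T_j$.
- At each occurrence of $h_\varepsilon$, the word $Y_\varepsilon$ is an independently chosen record of level $j-1$ and zone $\varepsilon$.
- In type II, $B_1$ is used in place of $B_1^*$, and the last three items of $V_1$ receive the values (†).

A standard word of level $n$ is $L_{n-1}\cdot\text{frame}\cdot L'_{n-1}$, where $X=R_{n-1}$ and $Y_1,Y_2$ are records of level $n-1$ of the respective zones. In particular, $w$ is standard.

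A *generalized* standard word is defined in the same way, with any four nonempty words over $\Gamma$ as long words. We require only that, in these four words, $\circ$ is neither at an end nor adjacent to the private letter of a marker. Markers then occur only where the definitions display them.

### 3.5. The words $G$ and $\Delta$

A *pattern* is a word in constants and unknowns. It *occurs* in $W$ if some assignment of nonempty words to the unknowns makes it a factor of $W$. One unknown, $X$, is distinguished. A *post* is a factor of length two consisting of two constants, or of a constant and $X$. A pattern is *tame* if:

- $X$ occurs at least twice with two constants on each side;
- every other repeated unknown occurs at least twice with a post on each side;
- every maximal factor without simple unknowns contains a post.

Fix a large absolute constant $N$, as specified in §6. The *shape* of a pattern forgets the values of its constants. For each shape of a tame pattern of length at most $N$, form a *slot* on new letters. Use one letter for each unknown, a separate letter, called a *peg*, for each position of a constant, and an extra simple letter at each end.

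Add all slot letters to $\Gamma$, together with a letter $\diamond$ and enough *spare* constants for the choices below. Let $x_1,\dots,x_m$ list the earlier constants, the pegs and the spares. For a sufficiently large integer $M$, put
$$K=\diamond^Mx_1^M\diamond^Mx_2^M\cdots x_m^M\diamond^M,\qquad G=(\text{product of all slots})\,K .$$
The number $N'=|u|-|K|$ does not depend on $M$.

A tame pattern over $\Gamma$ of length at most $N$ is *forbidden* if it occurs in no generalized standard word. This notion does not depend on $\Delta$. Define two kinds of *entries*.

1. For each forbidden pattern, take $\star^{N'}\theta(K)\star^{N'}$. Here $\theta$ sends the pegs of its slot to the corresponding constants, all other $x_i$ to $\star$, and $\diamond$ to a spare different from these values.
2. For each word $v$ obtained from $u$ by changing some, but not all, occurrences of one letter $x$ to a new letter $x'$, take a coded word $\hat v$. Code the letters $x_i$, and also $x'$ if $x$ is one of them, by distinct words $\triangleleft Z\triangleright$ private to this entry. The words $Z$ are nonempty, cube-free, of equal length, and over $\{a,b\}$. Keep $\diamond$, and code the remaining letters by distinct spares.

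Let $\Delta$ be the product of the distinct entries, each preceded by $\triangleleft\triangleright$. That factor occurs inside no entry. Our four long words satisfy the condition on $\circ$ above.

## 4. Proof of (A)

We repeatedly use the following observation.

**Matching principle.** Suppose that in a word, for $i=1,2$, the first of $J_1,J_2$ to occur after any occurrence of $I_i$ is $J_i$. If $I_1ZJ_1$ and $I_2ZJ_2$ both occur, then $Z$ contains neither $J_1$ nor $J_2$. Indeed, the first one in $Z$ would have to be both.

**Lemma 4.** *For large $M$, every image of $K$ in a standard word is one of the displayed copies in $G$ or in an entry, matched run by run.*

*Proof.* Let $Z^M$ be a factor. Suppose that it contains a token, and choose one of greatest level $j$. Its opening marker occurs only once in it, so its length is less than $|Z|+3$. It therefore occurs at least $M-5$ times.

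However, a factor without tokens of level above $j$ contains boundedly many tokens of level $j$. This is because records of level $j$ and quotes of higher level are enclosed by higher tokens, and each margin has at most two tokens of any level. So $Z^M$ contains no token.

A token-free factor contains boundedly many markers, so $Z^M$ contains no marker. Since spacers are cube-free, all but at most four letters at each end of $Z^M$ lie in a long word. This is not $F$ or $\bar F$. Since the entries are distinct, the power does not cross $\triangleleft\triangleright$.

In $G$ and in an entry of the first kind, the number of one-letter runs is independent of $M$. There $Z$ must be a letter, and $Z^M$ covers all but a bounded part of a run of the displayed $K$.

In an entry $\hat v$, the code words are cube-free and are synchronized by $\triangleleft$. Discarding boundedly many periods gives a power in $v$, and hence in $u$. This power lies in one run of $K$, and its root is one letter of $v$.

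The $2m+1$ adjacent powers in an image of $K$ therefore correspond to all the runs of one displayed copy. The runs for $\diamond$ are one-letter runs of length exactly $M$, so they determine all the boundaries. ∎

**Lemma 5.** *If $\theta(u)$ is a factor of a standard word, then $\theta$ fixes all constants.*

*Proof.* If $\theta(K)$ lay in an entry of the first kind, the image of the corresponding slot would contain a forbidden pattern.

Suppose that it lies in $\hat v$. Then each $\theta(x_i)$ is a private code word, which occurs only in copies of $\hat v$, possibly truncated by a quote.

Consider two occurrences $I_1ZJ_1$ and $I_2ZJ_2$ of a factor $Z$ in $u$. Assume that each of $I_1,I_2,J_1,J_2$ occurs once in $u$, contains some $x_i$, and has its letters sent to their codes. The images of these four words then occur only at their own positions in copies of $\hat v$. We claim that $\theta(Z)$ is exactly the coded $Z$.

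Otherwise $\theta(Z)$ extends into a later copy. Consider its first factor that is a marker or $\triangleleft\triangleright$. Unless this is $\bar\#_T$, it marks the end of the entry, which is at different distances from $I_1$ and $I_2$. If it is $\bar\#_T$, the two copies are cut at different points, so the quotes have different levels. They are then followed by different tokens, both at the same position in $\theta(Z)$. Either case is a contradiction.

Apply the claim first to $\ell$ and $z$, and then to $P_1,q,P_2$. Comparison of lengths shows that the letters of $P_\varepsilon$ are sent to their codes. By tameness, the claim also applies to the letter for $X$ in each slot, and then to the other repeated unknowns of that slot.

Every maximal factor of $u$ without simple letters contains a marker, $E_6$, a post, or $K$. Its image is therefore at its own position in a copy of $\hat v$. Hence all occurrences of each repeated letter $x$ have the code $\theta(x)$. This contradicts the definition of $v$.

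So $\theta$ fixes every $x_i$. The anchors are unique, whence $\theta(G)=G$, and $\theta$ fixes the remaining constants. ∎

**Lemma 6.** *The standard words together with $u$ form a union of classes of the theory generated by $u\approx w$.*

*Proof.* The only rewriting of $u$ gives $w$. Let $W$ be standard of level $n$.

First consider an image of $\Phi_1$ or $\Phi_1^*$ in $W$ under a substitution $\theta$ that fixes constants. By the matching principle, its initial three brackets are those of one of the following structures.

| Structure | $\theta(\ell)$ | $\theta(z)$ |
|---|---|---|
| literal $\Phi_1^*$ | $\ell$ | $z$ |
| $\tau_j\Phi_1$ or $\tau_j\Phi_1^*$ | $\tau_j\ell$ | $\tau_jz$ |
| blank of level $j$ | $[R_{j-1}]_o$ | $\star$ |
| record of level $j$ | $\tau_jp$, or $p$ if $j=0$ | $\star$ |

Apply the matching principle to the words $\theta(E_i)$. It shows that the image is this whole structure, with its four fields matched exactly. The same argument applies to $\Phi_2$. In an image of $u$ or $w$, records of level $0$ are excluded by Lemma 3(a). Interchanging $P_1$ and $q$ leaves a blank unchanged, and turns a record of positive level into another record of that level.

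*Replacing $\theta(u)$ by $\theta(w)$.* By Lemma 5, the anchors are matched. So $\theta(s)$ is a suffix of $L_n$ and $\theta(t)$ is a prefix of $L'_n$. By the matching principle for $z$, the letters $g,z,g'$ have either their $\tau_n$-values or the values (†).

In the first case, $\Phi_1$ is matched with $\tau_n\Phi_1$, and the $\theta(Q_\varepsilon)$ are records of level $n$ and type I. In the second case, it is matched with a blank or a record of positive level, and they are records of type II. The result is standard of level $n+1$.

*Replacing $\theta(w)$ by $\theta(u)$.* Since $w$ contains $\tau(u)$, constants are again fixed. The anchors give $\theta(r)=R_{n-1}$ and $\theta(Q_\varepsilon)=Y_\varepsilon$. If $n=1$, then $\theta$ is the identity and the result is $u$.

If $n>1$, the initial brackets give $\theta(p)=\tau_{n-1}p$. This token occurs in $Y_\varepsilon$ only at the places of $p$ in $Q_\varepsilon$. Hence each factor between consecutive occurrences of $p$ is matched with its counterpart. In particular, $\theta(z)$ has the value prescribed by the type of level $n-1$.

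In type I, the rewriting changes $\tau_{n-1}\Phi_1^*$ back to $\tau_{n-1}\Phi_1$. In type II, it interchanges the fields of a blank or of a record of positive level. In both cases the result is standard of level $n-1$. ∎

The word $\pi u$ is neither $u$ nor standard. This proves (A).

## 5. Proof of (B), and a collapse lemma

Let $u\sim d\in\mathcal D$. Contexts can be absorbed into the values of $s$ and $t$. Every proper substitution factors through a splitting or an identification, and identifying $y_1$ with $y_2$ makes $u$ and $\pi u$ equal. So it suffices to prove $\nu(d)\sim\nu(\pi d)$ for elementary $\nu$.

We pass from $d$ to $\pi d$ by interchanging $Q_1$ and $\pi Q_1$ at one occurrence at a time. Let $d',d''$ be consecutive words in this process. Take $i$ from Lemma 3(b). By symmetry, assume that the changing record has $H_1(y_i)$ as its first field in $d'$.

Lemma 3(b) gives an image $\theta'(u)$ in $\nu(d')$ that matches $\Phi_1$ with this record and $\Phi_2$ with an occurrence of $\nu Q_2$. There is also an image $\theta''(u)$ in $\nu(d'')$ that matches $\Phi_1,\Phi_2$ with the blanks of the frame. Use the same contexts and the parse (†) in both.

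The two substitutions agree on constants, on $z$, and on all letters outside $B_1B_2$. They also satisfy
$$\theta'(B_1^*)=\theta''(B_1^*),\qquad\theta'(B_2)=\theta''(B_2).$$
The letters on which they differ occur in $d$ only inside factors $B_1^*$ and $B_2$. Therefore
$$\theta'(u)\sim\theta'(d)=\theta''(d)\sim\theta''(u),$$
and $\nu(d')\sim\nu(d'')$. This proves (B).

**Lemma 7.** *In an active theory:*

(a) *the words equivalent to $u$ do not contain arbitrarily high powers of any fixed word;*

(b) *if $v\sim v'$ and $\nu(v)=u$, then $v$ and $v'$ have the same letters.*

*Proof.* (a) Suppose otherwise. The identity $x^{|u|}\approx x^{|d|}$ holds, so $u\sim CeC'$ with $e\sim e^2$. In $u\approx d$, substitute $Ce$ for $s$ and $e$ for every other letter. This gives $Ce\sim(Ce)^k$ or $Ce\sim e(Ce)^k$ with $k\ge2$. Hence $u\sim Zu$ for some nonempty $Z$. Dually, $u\sim uZ'$, and so $\pi u\sim\pi(u)Z''$, where $Z''=\pi Z'$. By (B),
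$$u\sim Zu\sim Z\pi(u)\sim Z\pi(u)Z''\sim ZuZ''\sim uZ''\sim\pi(u)Z''\sim\pi u,$$
a contradiction.

(b) Substituting high powers for a letter that occurs on only one side contradicts (a). ∎

## 6. Proof of (C)

Fix an active theory with $u\sim d\in\mathcal D$, and let $u\sim w_0$. By Lemma 7, the set of letters of $w_0$ is $A$. By (B), we may assume that $d=L\Lambda\tau(\vdash u\dashv)\Lambda'L'$. Put $v=\Lambda_0\vdash w_0\dashv$. Then
$$u\sim L\,[\Delta]_\lambda\,\tau(v)\,[\Delta]_\rho\,L'.\tag{1}$$

### Descriptions and models

A *description* is a word $\xi$ in $A\cup\{\vdash,\dashv\}$ and unknowns, together with an assignment to the unknowns that turns it into $v$. We *exhibit* letters by writing them explicitly, and equal factors by using the same unknown. Occurrences of $y_1,y_2,g'$ will always be exhibited.

A *model* of $\xi$ consists of a generalized standard word $W$ of some level $n$ and a substitution $\tau^*=\tau(R_{j-1},Y_1,Y_2)$, with $1\le j\le n$, extended to the unknowns so that $\tau^*(\xi)$ is a factor of $W$. The nonempty words $Y_\varepsilon$ are initially unrestricted.

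Every description used below has bounded length. Choose $N$ to exceed the lengths of all the patterns that the next proof produces from them. This choice is independent of §3.5.

**Lemma 8.** *Each of these descriptions has a model.*

*Proof.* Exhibit the first two and last two letters of the value of each unknown, writing out short values completely. Apply $\tau(X,Y_1,Y_2)$, treating its three parameters as unknowns. The image of any two-letter word begins and ends with a post, so the resulting pattern is tame. It occurs in $\tau(v)$.

Suppose that it is forbidden. In the right side of (1), match its slot with this occurrence and match $K$ with its entry in the right copy of $\Delta$. Send all other letters of $u$ to $\star$, using runs $\star^{N'}$ in the two copies of $\Delta$. The two extra letters of the slot cover the gaps. This gives an image $\theta(u)$ with $\theta(r)=\theta(a)=\theta(b)=\star$. Repeated application of $u\approx d$ produces the factors $\theta(\tau^k(r))$. These are arbitrarily high powers of $\star$, contrary to Lemma 7.

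So the pattern occurs in a generalized standard word. The matching principle for $[X]_{y_1}$ and $[X]_{y_2}$ shows that $X=R_{j-1}$ with $j\le n$. ∎

We need the following **decoding fact**. If two words over $A\cup\{\vdash,\dashv\}$ begin with different letters, then their $\tau^*$-images differ within the images of their first four letters, and before any $Y_\varepsilon$ is reached. The only exception is when one word is a prefix of the opening marker of a token.

Indeed, the images of nonconstant letters begin with distinct tokens, or with $Xa$, $X\#_t$, $X\#_\dashv$. Constants can imitate the opening marker of a token. But a following $X$ is then followed by $a$ or by an opening marker, never by a closing marker. The mirror statement also holds. The exception will not arise below.

A *reference* is a long word in $\Lambda_0$, or a spacer in a margin of $v$ once that margin has been identified. Exhibit a reference by the same unknown in two different brackets. By the matching principle or its mirror image, its value in every model is the corresponding long word, or a spacer.

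**Lemma 9 (reading).** *Fix an exhibited position in $v$, and boundedly many candidate words, each a bounded product of letters and references. If in every model the text at that position is the image of a candidate, then $v$ has a candidate at that position. One may read to the right, to the left, or both ways.*

*Proof.* Otherwise, for each candidate, exhibit the first letter at which $v$ departs from it, and the next few letters of both words. Use common unknowns for the parts of references already matched. References contain no markers, so a matched copy is disjoint from its reference or aligned with it by the enclosing marker. The new description is thus bounded. Its model contradicts the decoding fact. ∎

The same proof allows the image of the last letter read to be shortened to its first token. It also allows $W$ to have different words in place of $Y_\varepsilon$ at different occurrences of $h_\varepsilon$, provided that neither these words nor $Y_\varepsilon$ contains a token of level $j$.

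### Reconstruction of $w_0$

The boundedly many facts exhibited in Steps 1–3 are retained in later descriptions.

**Step 1: the top level.** The whole word $\tau^*(g')$ occurs in $W$. So either $j=n$, or level $j$ has type I. It is followed by $\#_{13}$ in the first case and by a separator in the second. Read and exhibit the continuation in $v$.

Suppose that it is $\#_{13}$. Then $j=n$ in every model. Exhibit $h_1$ and $h_2$. The tokens enclosing $Y_\varepsilon$ are unique in $W$, so the $Y_\varepsilon$ are those of its frame. Reading both ways from $g'$ gives $w_0\in\{u,\pi u\}$, and hence $w_0=u$.

From now on, every model has $j<n$, and level $j$ has type I.

**Step 2: the words $Y_\varepsilon$.** Reading from occurrences of $p_1$ and $p_2$ shows that each is followed by its separator and $h_1$. Exhibit both occurrences. In $W$, the two corresponding copies of $B_1^*$ are followed by different separators. So their common word $Y_1$ must end at the first token $[X]_{h_1^+}$. It is therefore a record of level $j-1$. The letters $p_5,p_6$ give the same conclusion for $Y_2$.

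**Step 3: quotes and records.** Read leftwards from $p_7$ through its separator and $\bar\#_S$. Exhibit the preceding few letters. In a model, this marker is preceded by $\#_SS_j$, where $S_j$ is a nonempty suffix of a word ending in
$$[X]_\vdash X[X]_sX .$$
Only $r,s,\vdash$ have images ending in $r$. These images end in $bX$, $\bar\#_sX$ and $\bar\#_\vdash X$, respectively. So the preceding letter of $v$ is $s$.

If $S_j=\tau^*(s)$, decoding shows that $\#_S$ precedes this $s$. If $S_j$ is longer, the same comparison shows that $\vdash$ precedes it. All this also applies to $p_8$. Since $\vdash$ occurs only once, one of the two occurrences has the complete factor $[s]_S$. Exhibiting it, with the following $p_7$ or $p_8$, forces $S_j=\tau^*(s)$ in every model. Dually, $p_3,p_4$ force $T_j=\tau^*(t)$.

Now take any occurrence in $w_0$ of a letter outside $A_0$. In every model, its first token lies at the place of that letter in a record of level $j$. Reading both ways shows that the occurrence lies in a factor $Q_1$, $\pi Q_1$ or $Q_2$. Distinct such factors do not overlap, because their initial words $[p]_\alpha$ and $d_6pd_6$ occur nowhere else in them.

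**Step 4: margins.** Reading shows that $\vdash$ is followed by $s$. Suppose that $\vdash L_i$ has been read. Exhibit only its last piece, using its spacer as a reference if $i>0$.

In every model, that piece is followed by the next margin piece, by $\#_0$, or by $\bar\#_S$. The last is impossible: $h_1$ occurs later in $v$, whereas no token with index $h_1$ follows $\bar\#_S$ in $W$. For $i=0$, the continuation $\#_0$ is impossible because $j<n$.

By induction, $w_0$ begins with $L_k\#_0$ for some $k\ge1$. Dually, it ends with $\#_{16}L'_{k'}$. Put $R=R_{k-1}$. As a reference adjacent to $\#_0$, it has value $R_{n-1}$ in every model. Reading from the two anchors shows that $k'=k$. It also recovers the frame with spacer $R$ up to $[R]_{h_1}$, and from $[R]_{h_2^+}$ onwards.

**Step 5: the middle anchor.** Consider the last token in $w_0$ with index $h_1$ or $h_1^+$ and with level $i\le k$. One exists by Step 4. Exhibit it, together with the margin pieces of level $i$ and their neighbours, using common unknowns for the spacers. In a model it has some level $i'>j$, and $i'=n$ exactly when $i=k$.

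If $i=1$ and the index is $h_1$, we read a literal record followed by $[r]_{h_1^+}$. This contradicts the choice of the token.

Otherwise, consider the text of $W$ up to the next token with one of these two indices, or up to $\#_{14}$ if that comes first. There are boundedly many possibilities for it. Each is a bounded product of constants, long words, spacers of the tokens of levels $i'-1,i',i'+1$, and at most two quotes $T_{i'}$. Lemma 9 reads everything except the quotes.

To cross a quote, compare the text of $v$ after $\#_T$ with its suffix $L'_i\dashv$. These differ, because $\dashv$ is unique. Exhibit their common prefix and a few letters on both sides of the first difference. In a model, the quote is a prefix of $L'_{i'}$, and this margin contains no $\bar\#_T$. So the images first differ inside the marker that closes the quote. That marker is therefore among the exhibited letters of $v$. With these data retained, the intervening text is the whole quote in every model, and reading can continue.

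We thus reach either $\#_{14}$ or a later token of the specified kind and of level at most $k$. By our choice, we reach $\#_{14}$.

**Step 6: conclusion.** Reading both ways from $\#_{14}$ recovers the frame from $[R]_{h_1^+}$ to $[R]_{h_2}$. In every model, each anchor occurs once, the three recovered parts are in the proper order, and each record of level $j$ lies between the top-level tokens of its zone. A violation of any of these statements in $w_0$ could be exhibited in a bounded description. So they hold in $w_0$ as well.

Together with Step 3, this gives $w_0\in\mathcal D$. This proves (C).

## 7. Proof of (D) and of the theorem

Let $v\sim v'$ in an active theory, and let $\nu(v)=u$ with $\nu$ proper on $v$. By Lemma 7, $v$ and $v'$ have the same letters. If (D) fails, then $d=\nu(v')\in\mathcal D$ by (C).

Factor $\nu$ into splittings, identifications and multiplications by a letter, and apply all but the last factor to $v$ and $v'$. Up to renaming, three cases remain.

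*Multiplication by a letter.* That letter is $s$ or $t$ and does not occur in $v$. It is then simple in $d$, which is impossible.

*Splitting.* Two distinct letters $x,x'$ then occur in $d$ only within the factor $xx'$. The copies of $F$ and $\bar F$ in $\Lambda_0$ exclude this if either letter is a constant. Otherwise it is excluded by $(*)$ and the fact that $y_1,y_2$ have only constants as neighbours.

*Identification.* Now $\hat v$ is an entry of $\Delta$. In the factor $\Lambda'$ of the frame of $d$, replace it by the same coding of $v'$. The result is equivalent to $u$. But its first $\rho$-bracket after $\#_{16}$ no longer contains exactly $\Delta$. So it is not in $\mathcal D\cup\{u\}$, contrary to (C).

This proves (D), and Proposition 1 supplies an automorphism $\varphi$.

**Part 2.** Let $\mathbf V$ be defined by $u\approx w$. Its image satisfies $\pi u\approx w$, so it differs from $\mathbf V$ by (A).

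The word $u$ is not a renaming of its reverse: its fifth letter is simple, while its fifth letter from the end is not. By comparison of lengths, $u$ contains no image of the reverse of $u$ or of $w$. Its class for $\mathbf V^\partial$ is therefore a singleton. Its class for $\varphi(\mathbf V)$ contains $\pi w$, so $\varphi(\mathbf V)\ne\mathbf V^\partial$.

Definable sets are invariant under automorphisms. Hence $\{\mathbf V,\mathbf V^\partial\}$ is not definable.

**Part 1.** Every sufficiently large $M$ gives objects $u_M,w_M,\mathcal D_M,\iota_M,\varphi_M$, and the lengths $|u_M|$ are distinct. By (C), a theory is $M$-active exactly when the class of $u_M$ is a non-singleton subset of $\mathcal D_M\cup\{u_M\}$. For $M'\ne M$, the map $\iota_{M'}$ fixes this set pointwise. So the involutions $\varphi_M$ commute.

For any set $I$ of such integers, define $\varphi_I(\Theta)$ by applying all $\iota_M$ for which $M\in I$ and $\Theta$ is $M$-active. On every finite set of words, this agrees with all sufficiently large finite subproducts of the $\varphi_M$. Hence $\varphi_I$ sends theories to theories and preserves inclusion. Moreover, $\varphi_I\varphi_J=\varphi_{I\triangle J}$. If $M\in I$, then $\varphi_I$ moves the theory generated by $u_M\approx w_M$. This embeds $(\mathbb Z/2)^{\mathbb N}$ in the automorphism group.

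In an attached theory, the class of $u$ contains arbitrarily long words over $A$. If the variety is locally finite, a long enough word has two equivalent prefixes $C\sim CZ$, so $Z$ can be repeated arbitrarily often. By Lemma 7, the theory is not active. Thus every $\varphi_I$ fixes all locally finite varieties.

Finally, an automorphism is determined by its action on the countably many finitely generated theories, which are the compact elements of the lattice. So there are at most $2^{\aleph_0}$ automorphisms. ∎
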